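\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}

\title{Complex linear systems and generic stabilisability by real output feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

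\begin{document}

\maketitle

\section{Introduction}

A real linear system with $n$ states, $m$ inputs and $p$ outputs has the form
\[
\dot x=Ax+Bu,\qquad y=Cx,
\]
where $A$, $B$, $C$ are real matrices of sizes $n\times n$, $n\times m$ and $p\times n$. A static output feedback $u=Ky$, given by a real $m\times p$ matrix $K$ called the gain, replaces $A$ with the closed loop matrix $A+BKC$. The system is \emph{stabilisable} if for some gain all the eigenvalues of $A+BKC$ lie in the open left half-plane. It is \emph{pole assignable} if every monic real polynomial of degree $n$ is the characteristic polynomial of $A+BKC$ for some gain. A gain has $mp$ entries, so $n=mp$ is the critical dimension for both properties.

Away from this dimension the behaviour of a generic system is known. Wang \cite{Wang} proved that when $n<mp$ a generic real system is pole assignable, and Byrnes and Anderson \cite{BA} proved that when $n>mp$ there is a nonempty open set of systems which are not stabilisable. When $n=mp$, Brockett and Byrnes \cite{BB} showed that for a generic system the number of complex gains with a given characteristic polynomial, counted with multiplicity, is the degree $d(m,p)$ of the Grassmannian of $p$-planes in $\CC^{m+p}$. There is therefore a real gain whenever $d(m,p)$ is odd, but for $m,p\ge2$ this happens only when $\{m,p\}=\{2,2^j-1\}$ (see \cite{Ber}). After earlier examples, such as that of Rosenthal and Sottile \cite{RS}, Eremenko and Gabrielov \cite{EG} proved that pole assignability fails on a nonempty open set whenever $m$ and $p$ are even and $n=mp$.

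Stabilisability is the weaker property and the more important one in applications, and much less is known about it in the critical dimension. The problem of deciding for which $(m,p)$ the stabilisable systems with $n=mp$ are dense goes back to \cite{BA}, where the answer is shown to be negative for $m=p=2$, and it is posed explicitly by Eremenko in \cite{Er}. Further negative cases have been found recently. Those of Ferudun \cite{Fer} include a family of pairs $(4,p)$ with $p$ even, and the pair $(3,4)$ is treated in \cite{34}.

In this paper we solve the problem for all pairs of even numbers. We prove that \emph{if $m$ and $p$ are even, then the stabilisable systems are dense if and only if $n<mp$}. This contains the theorem of Eremenko and Gabrielov. We also show that if $m$ and $p$ are divisible by four and $n$ is large, then on a nonempty open set of systems no gain produces more than $mp-3$ stable eigenvalues. We do not settle the pairs for which $d(m,p)$ is even and $m$ or $p$ is odd.

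Our examples are obtained from complex linear systems, regarded as real systems and controlled by arbitrary real gains. The complex numbers of modulus one then act on the gains without changing the closed loop eigenvalues. In the critical dimension the equations for a nilpotent closed loop should have finitely many solutions, whereas the symmetry makes their solutions come in circles, so there should be none. To conclude that an open set of real systems is not stabilisable we must also exclude solutions at infinity, and this is the main step of the proof.

The paper is organised as follows. In \S2 we recall the compactification of the space of gains by a Grassmannian and state our results. In \S3 we reduce them to a question about a single multiple eigenvalue, following \cite{BA}. The solutions at infinity are described in \S4 by means of polynomial curves, and in \S5 we carry out the dimension counts for complex linear systems. The main theorem and its consequences are deduced in \S6. Finally \S7 treats systems which are linear over the quaternions.

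\section{Linear systems and static output feedback}

Let $m$ and $p$ be positive integers, and let $\cS_{n,m,p}$ be the real vector space of systems $\Sigma=(A,B,C)$. The transfer function of $\Sigma$ is
\[
G(s)=C(sI-A)^{-1}B .
\]
Let $V=\RR^m\oplus\RR^p$ be the space of pairs $(u,y)$, and let $\Gr_p(V)$ be the Grassmannian of real $p$-dimensional subspaces of $V$. It is compact of dimension $mp$. Each $U\in\Gr_p(V)$ is the kernel of a real $m\times(m+p)$ matrix $P=(X\ \ Y)$ of rank $m$, where $X$ is square. We put
\begin{equation}\label{pencil}
M_P(s)=\begin{pmatrix} sI-A&-B\\ YC&X\end{pmatrix}
\end{equation}
and
\begin{equation}\label{phi}
\phi_P(s)=\det M_P(s)=\det(sI-A)\det\bigl(X+YG(s)\bigr).
\end{equation}
Up to a nonzero scalar the polynomial $\phi_P$ depends only on $U$ and $\Sigma$, and we write $\phi_U$ when the scalar does not matter. Its degree is at most $n$, and the coefficient of $s^n$ is $\det X$. If $\det X\ne0$ then $U$ is the graph of a gain $K$. We may then take $P=(I\ \ {-K})$, and
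\[
\phi_P(s)=\det(sI-A-BKC).
\]

\begin{definition}
A subspace $U\in\Gr_p(V)$ is a \emph{dependent compensator} for $\Sigma$ if $\phi_U$ is the zero polynomial.
\end{definition}

Dependent compensators lie in the boundary $\det X=0$ of the space of gains. Note that we consider only real ones. Counting eigenvalues with algebraic multiplicity, we will prove

\begin{theorem}\label{main}
Suppose that $m$ and $p$ are even and $n\ge mp$. Then there is a nonempty open subset of $\cS_{n,m,p}$ such that, for every system in it and every real gain $K$, the matrix $A+BKC$ has at most $mp-1$ eigenvalues in the closed left half-plane. The same statement holds with the closed unit disc in place of the closed left half-plane.
\end{theorem}

\begin{theorem}\label{quat}
Suppose that $m$ and $p$ are divisible by four and $n\ge m(mp-2)$. Then the conclusions of Theorem \ref{main} hold with $mp-3$ in place of $mp-1$.
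\end{theorem}

All the sets occurring in our dimension counts are semialgebraic, and dimension means real dimension unless we say otherwise. We use the following standard facts (see \cite{BCR}). Let $f\colon Z\to Z'$ be a semialgebraic map. If every fibre of $f$ has dimension at most $r$, then $\dim Z\le\dim Z'+r$. If every nonempty fibre has dimension at least $r$, then $\dim f(Z)\le\dim Z-r$. A semialgebraic subset of a vector space has empty interior if and only if it has positive codimension. We say that a property holds for a \emph{generic} point of a vector space if it holds outside such a subset.

\section{Reduction to a multiple eigenvalue}

The connection between generic stabilisability and the possibility of placing all the eigenvalues at one point is due to Byrnes and Anderson \cite{BA}. We need it in the following form, and include the proof.

\begin{prop}\label{reduction}
Let $1\le k\le n_0$. Suppose that there is a system in $\cS_{n_0,m,p}$ such that $\phi_U$ is not divisible by $s^k$ for any $U\in\Gr_p(V)$. Then for each $n\ge n_0$ there is a nonempty open subset of $\cS_{n,m,p}$ on which every closed loop matrix has fewer than $k$ eigenvalues in the closed unit disc. The same statement holds for the closed left half-plane.
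\end{prop}

\begin{proof}
Add an identity block of size $n-n_0$ to $A$, zero rows to $B$ and zero columns to $C$. This multiplies each $\phi_U$ by $(s-1)^{n-n_0}$, so we obtain a system $\Sigma\in\cS_{n,m,p}$ which still satisfies the hypothesis.

We claim that there are $\delta>0$ and an open neighbourhood $\Omega$ of $\Sigma$ such that, for systems in $\Omega$, each $\phi_U$ is nonzero and has fewer than $k$ zeros in the disc $|s|\le\delta$. If not, there are systems $\Sigma_j\to\Sigma$, matrices $P_j$ with orthonormal rows and monic polynomials $f_j\to s^k$ of degree $k$, such that $f_j$ divides the polynomial $\phi_{P_j}$ of $\Sigma_j$. After passing to a subsequence, $P_j$ converges to a matrix $P$ of rank $m$. The remainder on division by a monic polynomial of degree $k$ depends continuously on both polynomials, so $s^k$ divides the polynomial $\phi_P$ of $\Sigma$. This contradiction proves the claim.

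Replacing $(A,B,C)$ with $(A/\delta,B/\delta,C)$ replaces $\phi_P(s)$ with $\delta^{-n}\phi_P(\delta s)$. We can therefore assume that $\delta=1$, which proves the statement about the unit disc.

For the half-plane, remove from $\Omega$ the systems with $\det(I-A)=0$. The set which remains is still open and nonempty. For a system in it define
\[
A'=I-2(I-A)^{-1},\qquad B'=(I-A)^{-1}B,\qquad C'=C(A'-I).
\]
The map $(A,B,C)\mapsto(A',B',C')$ is a homeomorphism of $\{\det(I-A)\neq0\}$ onto itself, so the image $\Omega'$ of $\Omega$ is open. If $z=(s+1)/(s-1)$ then
\[
zI-A=\frac{(I-A)(sI-A')}{s-1},\qquad G(z)=CB'+C'(sI-A')^{-1}B'.
\]
Given a gain $K$, the matrix $P=(I+KCB'\ \ {-K})$ has rank $m$, and \eqref{phi} gives
\[
(s-1)^n\phi_P(z)=\det(I-A)\det(sI-A'-B'KC').
\]
If $\operatorname{Re}s\le0$ then $|z|\le1$. Thus the eigenvalues of $A'+B'KC'$ in the closed left half-plane give zeros of $\phi_P$ in the closed unit disc, with the same multiplicities. There are fewer than $k$ of these, so $\Omega'$ has the required property.
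\end{proof}

When $k=n_0$, the polynomial $\phi_P$ is divisible by $s^k$ only if it equals $(\det X)s^{n_0}$. In this case the hypothesis of Proposition \ref{reduction} says that the system has no dependent compensator and no nilpotent closed loop matrix.

\section{Dependent compensators and polynomial curves}

A dependent compensator can be detected by a polynomial curve in the space of states and inputs. Such curves are used in \cite{RSW} to construct dependent compensators when $n<mp$. We will use them to prove non-existence. As with the test curves of global singularity theory (see \cite{BSz} and \cite[\S4]{BK}), fixing the curve makes the equations linear, and one then has to allow for the different choices of curve.

\begin{definition}
A \emph{polynomial solution} of the pair $(A,B)$ is a vector polynomial $w(s)=(x(s),u(s))\in\RR^{n+m}[s]$ such that
\[
(sI-A)x(s)=Bu(s).
\]
Let $L\colon\RR^{n+m}\to V$ be a linear map. A \emph{test curve} for $(A,B,L)$ is a nonzero polynomial solution $w$ such that all the coefficients of $Lw$ lie in a single subspace $U\in\Gr_p(V)$. A test curve for the system $(A,B,C)$ is a test curve for $(A,B,L)$ with $L(x,u)=(u,Cx)$.
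\end{definition}

We need two consequences of Kronecker's classification of matrix pencils \cite[Chapter XII]{Gan}.

\begin{prop}\label{kron}
Let $M(s)=sE-F$ be a pencil of matrices over $\RR$ or $\CC$.
\begin{enumerate}
\item[(i)] There are nonzero polynomial vectors $v_1,\dots,v_t$ in the kernel of $M(s)$ whose $\sum_j(\deg v_j+1)$ coefficient vectors are linearly independent, such that every polynomial vector $w$ in the kernel has the form
\[
w=\rho_1v_1+\dots+\rho_tv_t
\]
for scalar polynomials $\rho_j$ with $\deg\rho_j+\deg v_j\le\deg w$. In particular a nonzero kernel vector of least degree has linearly independent coefficients.
\item[(ii)] If $M(s)$ is square and $\det M(s)$ vanishes identically, then the kernels of $M(s)$ and $M(s)^T$ contain nonzero polynomial vectors whose degrees have sum at most $\operatorname{rank}E$.
\end{enumerate}
\end{prop}

Indeed, after constant changes of bases the pencil is a direct sum of a square pencil with nonzero determinant, blocks of size $e\times(e+1)$ with kernel generated by $(1,s,\dots,s^e)^T$, and transposes of such blocks. This gives (i). A singular square pencil has blocks of both the last two kinds, and a block with parameter $e$ contributes $e$ to the rank of $E$. This gives (ii).

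\begin{lemma}\label{short}
If $(A,B,C)\in\cS_{n,m,p}$ has a dependent compensator, then either $(A,B,C)$ or the dual system $(A^T,C^T,B^T)\in\cS_{n,p,m}$ has a test curve of degree at most $n/2$.
\end{lemma}

\begin{proof}
Let $\ker P$ be a dependent compensator. The coefficient of $s$ in the pencil \eqref{pencil} has rank $n$. By Proposition \ref{kron}(ii), either $M_P$ or $M_P^T$ has a nonzero polynomial kernel vector of degree at most $n/2$. Such a kernel vector of $M_P$ is a test curve for $(A,B,C)$.

If instead $(\xi,\eta)$ is such a kernel vector of $M_P^T$, then
\[
(sI-A^T)\xi=C^T(-Y^T\eta),\qquad B^T\xi=X^T\eta .
\]
Thus $(\xi,-Y^T\eta)$ is a polynomial solution of $(A^T,C^T)$. The coefficients of the corresponding pair $(-Y^T\eta,B^T\xi)$ lie in the $m$-dimensional subspace
\[
\{(-Y^T\zeta,X^T\zeta):\zeta\in\RR^m\}\subset\RR^p\oplus\RR^m .
\]
If this solution were zero, then we would have $\xi=0$ and $P^T\eta=0$, and hence also $\eta=0$. So it is a test curve for the dual system.
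\end{proof}

\section{Complex linear systems}

Throughout this section $n$, $m$ and $p$ are even. We identify $\RR^n$, $\RR^m$ and $\RR^p$ with $\CC^{n/2}$, $\CC^{m/2}$ and $\CC^{p/2}$ in the standard way, so that $V$ is also a complex vector space. Let
\[
\cS^{\CC}\subset\cS_{n,m,p}
\]
be the subspace of systems for which $A$, $B$ and $C$ are complex linear. Gains and elements of $\Gr_p(V)$ are still only required to be real linear. The real transpose of a complex linear map is complex linear, so duality is a linear isomorphism from $\cS^\CC$ to the corresponding subspace of $\cS_{n,p,m}$.

\begin{theorem}\label{complex}
If $n\ge mp$, then for a generic system in $\cS^\CC$ there is no $U\in\Gr_p(V)$ such that $\phi_U$ is divisible by $s^n$.
\end{theorem}

The proof occupies the rest of this section. By the observation at the end of \S3 and Lemma \ref{short}, it is enough to prove the next two lemmas and to apply the second both to the system and to its dual.

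\begin{lemma}\label{finite}
If $n\ge mp$, then for a generic system in $\cS^\CC$ there is no real gain $K$ such that $A+BKC$ is nilpotent.
\end{lemma}

\begin{lemma}\label{boundary}
If $n\ge mp$, then a generic system in $\cS^\CC$ has no test curve of degree at most $n/2$.
\end{lemma}

\subsection{Nilpotent closed loops}

We begin with Lemma \ref{finite}. Its first step is a comparison with leading terms, as in Friedland's treatment of inverse eigenvalue problems \cite{Fr}.

\begin{proof}[Proof of Lemma \ref{finite}]
Fix a real $n\times n$ matrix $N$. We first show that the complex linear maps $A$ for which $A+N$ is nilpotent form a set of codimension at least $n$ among all complex linear maps of $\RR^n$.

Multiplication by $i$ on $\RR^n$ has two eigenspaces in $\RR^n\otimes\CC$, each of complex dimension $n/2$. With respect to this splitting, the complexification of the real vector space of complex linear maps $A$ is the space of all block diagonal matrices $\operatorname{diag}(A_1,A_2)$. In this space let $Z$ be the complex affine variety defined by
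\[
\tr\bigl(\operatorname{diag}(A_1,A_2)+N\bigr)^j=0,\qquad j=1,\dots,n.
\]
The homogeneous parts of highest degree in these equations are $\tr A_1^j+\tr A_2^j$. Their common zero set $Z_0$ consists of the pairs of nilpotent matrices, and so has complex codimension $n/2+n/2=n$. The projective closure of $Z$ meets the hyperplane at infinity in a subset of $\mathbb{P}(Z_0)$. Hence $\dim_\CC Z\le\dim_\CC Z_0$. The set of real points of $Z$ has dimension at most $\dim_\CC Z$, which proves our assertion.

We apply this with $N=BKC$, for each $B$, $C$ and $K$, and distinguish two kinds of gain.

\medskip
\noindent\textbf{Case 1:} $K$ is complex linear. These gains form a space of dimension $mp/2$. The set of pairs $(\Sigma,K)$ of this kind with nilpotent closed loop therefore has dimension at most
\[
\dim\cS^\CC+mp/2-n<\dim\cS^\CC .
\]
So its image in $\cS^\CC$ has positive codimension.

\medskip
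\noindent\textbf{Case 2:} $K$ is not complex linear. The set of pairs $(\Sigma,K)$ of this kind with nilpotent closed loop has dimension at most
\[
\dim\cS^\CC+mp-n\le\dim\cS^\CC .
\]
Write $K=K_1+K_2$, where $K_1$ is complex linear and $K_2\ne0$ is conjugate linear. For $c\in\CC$ with $|c|=1$ we have $cKc^{-1}=K_1+c^2K_2$ and
\[
A+B(cKc^{-1})C=c(A+BKC)c^{-1}.
\]
Thus every nonempty fibre of the projection to $\cS^\CC$ contains a circle, and again the image has positive codimension.
\end{proof}

\subsection{Counting test curves}

It remains to prove Lemma \ref{boundary}. We call a complex linear pair $(A,B)$ \emph{regular} if the matrix $(B\ \ AB\ \cdots\ A^{a-1}B)$ has maximal rank for $1\le a\le n$, and hence for all $a\geq 1$. This is a Zariski open condition. It is satisfied by the pair $Ae_j=e_{j+m/2}$, $Be_j=e_j$, where basis vectors of $\CC^{n/2}$ with index greater than $n/2$ are read as zero. So a generic pair is regular.

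Fix a regular pair. Its polynomial solutions form a $\CC[s]$-module, and we write $\cE_a$ for the space of solutions of degree less than $a$. Comparing coefficients shows that an element $(x,u)$ of $\cE_a$ is determined by $u=\sum_{j<a}u_js^j$, and that the only condition on $u$ is $\sum_jA^jBu_j=0$. Therefore
\begin{equation}\label{dimE}
\dim\cE_a=\max(0,\,ma-n).
\end{equation}

For a vector polynomial $w$, let $S(w)$ denote the real span of its coefficients and $T(w)$ their complex span.

\begin{definition}
A \emph{type} is a sequence of integers $\tau=(\sigma;a_1,\dots,a_t)$ with $t\ge1$, $1\le a_1\le\dots\le a_t$ and
\[
a:=a_1+\dots+a_t\le\sigma\le n/2+1 .
\]
We let $\cW_\tau$ be the set of $w\in\cE_\sigma$ which satisfy $\dim_\RR S(w)=\sigma$ and $\dim_\CC T(w)=a$, and which can be written as
\begin{equation}\label{decomp}
w=\rho_1v_1+\dots+\rho_tv_t ,
\end{equation}
where the $v_j\in\cE_{a_j}$ are linearly independent over $\CC$ and $\rho_j\in\CC[s]$ has degree at most $\sigma-a_j$.
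\end{definition}

There are finitely many types, and each $\cW_\tau$ is a semialgebraic set invariant under multiplication by $\CC^*$.

\begin{lemma}\label{dimW}
For every type we have $\dim\cW_\tau\le ma-n+2(\sigma-a)$ if $\cW_\tau$ is nonempty.
\end{lemma}

\begin{proof}
Each $\cE_{a_j}$ is nonzero. By \eqref{dimE} the tuples $(v_1,\dots,v_t,\rho_1,\dots,\rho_t)$ allowed in \eqref{decomp} lie in a vector space of dimension
\[
(ma-tn)+2(t\sigma-a+t).
\]
Given such a tuple, choose $\lambda_1,\dots,\lambda_t\in\CC^*$ and $\mu_2,\dots,\mu_t\in\CC$, and put
\[
v_1'=\lambda_1v_1,\qquad v_j'=\lambda_jv_j+\mu_jv_1,\qquad \rho_j'=\rho_j/\lambda_j\qquad(j\ge2),
\]
\[
\rho_1'=\Bigl(\rho_1-\sum_{j\ge2}\mu_j\rho_j'\Bigr)\Big/\lambda_1 .
\]
Since $a_1\le a_j$ for all $j$, the new tuple satisfies the same degree bounds, and it represents the same $w$. Different choices of the $\lambda_j$ and $\mu_j$ give different tuples, because the $v_j$ are linearly independent. Each $w\in\cW_\tau$ is thus represented by a set of tuples of dimension at least $2(2t-1)$. Hence
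\begin{align*}
\dim\cW_\tau&\le(ma-tn)+2(t\sigma-a+t)-2(2t-1)\\
&=ma-n+2(\sigma-a)+(t-1)(2\sigma-n-2).
\end{align*}
The last term is at most zero, since $\sigma\le n/2+1$.
\end{proof}

Let $\cL=\Hom_\CC(\CC^{(n+m)/2},V)$. For each type let $I_\tau$ be the set of triples
\[
(U,w,L)\in\Gr_p(V)\times\cW_\tau\times\cL
\]
such that $L(S(w))\subset U$, and such that either $\sigma=a$ or $U$ is not a complex subspace of $V$.

\begin{lemma}\label{cover}
If $L\in\cL$ and $(A,B,L)$ has a test curve of degree at most $n/2$, then $L$ lies in the image of $I_\tau$ for some type $\tau$.
\end{lemma}

\begin{proof}
Let $U\in\Gr_p(V)$ contain the coefficients of the image under $L$ of the given test curve. The polynomial solutions $w$ with $L(S(w))\subset U$ are the polynomial kernel vectors of the real pencil
\begin{equation}\label{pencilU}
(x,u)\longmapsto\bigl((sI-A)x-Bu,\ L(x,u)\bmod U\bigr).
\end{equation}
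Choose a nonzero one of least degree, and call it $w$. Put $\sigma=\deg w+1$, so that $\sigma\le n/2+1$. By Proposition \ref{kron}(i) we have $\dim_\RR S(w)=\sigma$. Let $a=\dim_\CC T(w)$, so that $a\le\sigma$. If $U$ is a complex subspace then \eqref{pencilU} is a complex pencil, and the same proposition over $\CC$ shows that $a=\sigma$.

Now apply Proposition \ref{kron}(i) to the complex pencil $(sI-A\ \ {-B})$ restricted to $T(w)$. We obtain polynomial solutions $v_1,\dots,v_t$, numbered in order of increasing degree, whose coefficients are linearly independent vectors in $T(w)$. Put $a_j=\deg v_j+1$. Then $w$ has an expression \eqref{decomp} with $\deg\rho_j\le\sigma-a_j$. This expression shows that the coefficients of the $v_j$ span $T(w)$, so $\sum_ja_j=a$. Therefore $(U,w,L)\in I_\tau$ for $\tau=(\sigma;a_1,\dots,a_t)$.
\end{proof}

\begin{lemma}\label{incidence}
If $n\ge mp$, then the image of $I_\tau$ in $\cL$ has codimension at least two.
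\end{lemma}

\begin{proof}
We may assume that $I_\tau$ is nonempty. Fix a pair $(U,w)$ which occurs in $I_\tau$, and write $S=S(w)$ and $r=\sigma-a$. Since $S+iS=T(w)$ has real dimension $2a$, the complex subspace $S\cap iS$ has complex dimension $r$. Choose a complex basis $f_1,\dots,f_r$ of $S\cap iS$ and a real basis $f_{r+1},\dots,f_a$ of a complement to it in $S$. These $a$ vectors span $T(w)$ over $\CC$, so they are linearly independent over $\CC$. The values of $L\in\cL$ on them can therefore be prescribed arbitrarily.

The condition $L(S)\subset U$ says that
\[
Lf_1,\dots,Lf_r\in U\cap iU,\qquad Lf_{r+1},\dots,Lf_a\in U .
\]
If $r>0$ then $U$ is not a complex subspace, so $U\cap iU$ is a proper subspace of $U$. Both have even dimension, so $U\cap iU$ has codimension at least $m+2$ in $V$. In all cases, then, the maps $L$ with $L(S)\subset U$ form a linear subspace of $\cL$ of codimension at least
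\[
r(m+2)+(a-r)m=ma+2r .
\]
Together with Lemma \ref{dimW} this gives
\[
\dim I_\tau\le mp+(ma-n+2r)+\dim\cL-(ma+2r)=\dim\cL+mp-n\le\dim\cL .
\]
On the other hand $\CC^*$ acts freely on $I_\tau$ by $c\cdot(U,w,L)=(cU,cw,L)$. Every nonempty fibre of $I_\tau\to\cL$ therefore has dimension at least two, and the result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{boundary}]
Let $\mathcal{B}$ be the set of complex linear triples $(A,B,L)$ which have a test curve of degree at most $n/2$. By Lemmas \ref{cover} and \ref{incidence}, its fibre over each regular pair $(A,B)$ has empty interior in $\cL$. The regular pairs are dense, so $\mathcal{B}$ has empty interior.

For $(A,B,C)\in\cS^\CC$, $g\in\GL_\CC(V)$ and $F\in\Hom_\CC(\CC^{n/2},\CC^{m/2})$ put
\[
\Psi(A,B,C,g,F)=(A+BF,B,L),\qquad L(x,u)=g(u+Fx,Cx).
\]
This morphism of irreducible complex varieties is dominant. Indeed, suppose that $L\in\cL$ is injective on $0\oplus\CC^{m/2}$. We can then choose $g$ with $g^{-1}L(0,u)=(u,0)$ for all $u$, define $F$ and $C$ by $g^{-1}L(x,0)=(Fx,Cx)$, and choose $A$ to give $A+BF$ any required value. It follows that the image under $\Psi$ of any nonempty open set has nonempty interior.

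If $(x,u)$ is a test curve for $(A,B,C)$, then $(x,u-Fx)$ is a test curve of the same degree for $\Psi(A,B,C,g,F)$. So if the systems in $\cS^\CC$ with a test curve of degree at most $n/2$ contained a nonempty open set, then $\mathcal{B}$ would have nonempty interior. These systems therefore form a semialgebraic set of positive codimension.
\end{proof}

This completes the proof of Theorem \ref{complex}.

\section{Stabilisability in the critical dimension}

We can now deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The number $mp$ is even, so Theorem \ref{complex} provides a system in $\cS_{mp,m,p}$ for which no $\phi_U$ is divisible by $s^{mp}$. Apply Proposition \ref{reduction} with $k=n_0=mp$.
\end{proof}

\begin{corollary}\label{threshold}
Let $m$ and $p$ be even. The systems which are stabilisable by real static output feedback are dense in $\cS_{n,m,p}$ if and only if $n<mp$. The same is true in discrete time, where the eigenvalues are required to lie in the open unit disc.
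\end{corollary}

\begin{proof}
When $n<mp$ a generic real system is pole assignable by real gains \cite{Wang}, and hence is stabilisable in both senses. When $n\ge mp$ the result follows from Theorem \ref{main}.
\end{proof}

\begin{corollary}
Let $m$ and $p$ be even and $n\ge mp$. There is a nonempty open set of systems for which the origin is an unstable equilibrium of
\[
\dot x=Ax+B\kappa(Cx)
\]
for every $C^1$ map $\kappa\colon\RR^p\to\RR^m$ with $\kappa(0)=0$.
\end{corollary}

\begin{proof}
The linearisation at the origin is $A+B\kappa'(0)C$. For the systems of Theorem \ref{main} it has an eigenvalue with positive real part, so Lyapunov's instability theorem applies.
\end{proof}

\begin{example}
When $m=p=2$ and $n=4$, the conclusion of Theorem \ref{complex} can be checked by hand for the complex linear system
\[
A=\begin{pmatrix}0&1\\-i&0\end{pmatrix},\qquad B=\begin{pmatrix}0\\1\end{pmatrix},\qquad C=\begin{pmatrix}0&1\end{pmatrix},
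\]
whose transfer function is $s/(s^2+i)$. A real linear map $P\colon\CC^2\to\CC$ has the form $\ell_1+\bar\ell_2$ for complex linear forms $\ell_1$ and $\ell_2$, and for real $s$ we have
\[
\phi_P(s)=|\ell_1(s^2+i,s)|^2-|\ell_2(s^2+i,s)|^2 .
\]
Restriction to the curve $(s^2+i,s)$ maps the Hermitian forms on $\CC^2$ isomorphically onto the span of $s^4+1$, $s^3$, $s^2$ and $s$. Hence $\phi_P$ is divisible by $s^4$ only if $|\ell_1|=|\ell_2|$ identically, and then $P$ has rank at most one. For the gain $Ky=\alpha y+\beta\bar y$ the closed loop polynomial is
\[
s^4-2(\operatorname{Re}\alpha)s^3+(|\alpha|^2-|\beta|^2)s^2-2(\operatorname{Im}\alpha)s+1 .
\]
It does not depend on the argument of $\beta$, which is the parameter moved by the circle action.
\end{example}

\section{Quaternionic linear systems}

When $m$ and $p$ are divisible by four, the circle can be replaced by the three-dimensional group of unit quaternions. In this section we use this group to prove Theorem \ref{quat}. The number of states is now large enough for us to prescribe a jet of the transfer function freely, and this simplifies the dimension count.

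Identify $\RR^m$ and $\RR^p$ with $\HH^{m/4}$ and $\HH^{p/4}$. Quaternionic matrices act on the left, and unit quaternions act on the right. Put
\[
k=mp-2,\qquad R=\RR[s]/(s^k),\qquad \cJ=\Hom_\HH(\HH^{m/4},V)\otimes_\RR R .
\]
If $L\in\cJ$ and $U=\ker P\in\Gr_p(V)$, then $PL$ is an $m\times m$ matrix over $R$. The condition $\det(PL)=0$ depends only on $U$ and $L$.

\begin{lemma}\label{jets}
For each $U=\ker P\in\Gr_p(V)$, the set of $L\in\cJ$ with $\det(PL)=0$ in $R$ has codimension at least $k$.
\end{lemma}

\begin{proof}
Under $\GL_m(R)\times\GL_m(R)$ every $m\times m$ matrix over $R$ is equivalent to one of the finitely many matrices $\operatorname{diag}(s^{e_1},\dots,s^{e_m})$ with $0\le e_1\le\dots\le e_m\le k$. Its determinant vanishes if and only if $\sum_je_j\ge k$. Fix exponents with this property, and let $Z\subset\cJ$ be the semialgebraic set on which $PL$ lies in the corresponding orbit. If $Z$ is nonempty, it contains a smooth submanifold $Z^\circ$ of the same dimension.

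Take $L\in Z^\circ$ and put $M=PL$. The cokernel of $M$ has real dimension $\sum_je_j$ and is annihilated by $s^{e_m}$. There is also a vector $v\in R^m$ with $v(0)\ne0$ and $Mv\in s^{e_m}R^m$. If $\dot L$ is tangent to $Z^\circ$ at $L$, then $P\dot L$ is tangent to the orbit of $M$. So $P\dot L=\alpha M+M\beta$ for some matrices $\alpha$ and $\beta$ over $R$, and
\[
P\dot Lv\in s^{e_m}R^m+\im M=\im M .
\]
Thus the tangent space to $Z^\circ$ lies in the kernel of the linear map
\[
\cJ\longrightarrow R^m/\im M,\qquad \dot L\longmapsto P\dot Lv .
\]
Since $v(0)\ne0$, one of the quaternionic coordinates of $v$ is invertible in $\HH\otimes_\RR R$. Hence $\dot Lv$ takes all values in $V\otimes_\RR R$ as $\dot L$ runs through $\cJ$, and this linear map is surjective. Its kernel therefore has codimension $\sum_je_j\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quat}]
Consider the set of pairs $(U,L)\in\Gr_p(V)\times\cJ$ with $\det(PL)=0$. Right multiplication by a unit quaternion commutes with $L$, so the fibres of this set over $\cJ$ are invariant under the group of unit quaternions.

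By Lemma \ref{jets}, the pairs for which $U$ has finite stabiliser form a set of dimension at most $\dim\cJ+mp-k=\dim\cJ+2$. Its nonempty fibres over $\cJ$ have dimension at least three, so its image in $\cJ$ has positive codimension.

If the stabiliser of $U$ is infinite then it contains a circle. In that case $U$ is a complex subspace for the complex structure given by some unit imaginary quaternion. These subspaces form a set of dimension at most $mp/2+2$, which is less than $k$ because $mp\ge16$. By Lemma \ref{jets} the corresponding pairs also have image of positive codimension in $\cJ$.

We can therefore choose $L\in\cJ$, with components $L_1$ in $\HH^{m/4}$ and $L_2$ in $\HH^{p/4}$, such that $L_1(0)$ is invertible and $\det(PL)\ne0$ for every $P$ of rank $m$. The elements $(s-1)^{-1},\dots,(s-1)^{-k}$ form a real basis of $R$, so there are real $p\times m$ matrices $C_1,\dots,C_k$ such that
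\[
G(s):=\sum_{j=1}^k\frac{C_j}{(s-1)^j}\equiv L_2L_1^{-1}\pmod{s^k}.
\]
This is the transfer function of the system with state space $(\RR^m)^k$ given by
\[
(Ax)_j=x_j+x_{j-1},\qquad Bu=(u,0,\dots,0),\qquad Cx=\sum_jC_jx_j ,
\]
where $x_0=0$. By \eqref{phi} its polynomials satisfy
\[
\phi_P\equiv(s-1)^{km}\det(PL)/\det L_1\not\equiv0\pmod{s^k}.
\]
The theorem now follows from Proposition \ref{reduction} with $n_0=km$.
\end{proof}

\begin{remark}
Both constructions need a complex structure on the inputs and on the outputs, so they give no information when $m$ or $p$ is odd. In view of Corollary \ref{threshold} and the example in \cite{34}, we expect that the stabilisable systems with $n=mp$ are dense only when $d(m,p)$ is odd. We have not proved this when $m$ or $p$ is odd.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} G. B\'erczi and F. Kirwan, \emph{A geometric construction for invariant jet differentials}, arXiv preprint, 2010.

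\bibitem{BSz} G. B\'erczi and A. Szenes, \emph{Thom polynomials of Morin singularities}, Ann. of Math. \textbf{175} (2012), 567--629.

\bibitem{Ber} I. Berstein, \emph{On the Lusternik--Schnirelmann category of Grassmannians}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 129--134.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BB} R. W. Brockett and C. I. Byrnes, \emph{Multivariable Nyquist criteria, root loci, and pole placement: a geometric viewpoint}, IEEE Trans. Automat. Control \textbf{26} (1981), 271--284.

\bibitem{BA} C. I. Byrnes and B. D. O. Anderson, \emph{Output feedback and generic stabilizability}, SIAM J. Control Optim. \textbf{22} (1984), 362--380.

\bibitem{Er} A. Eremenko, \emph{Stabilizability by static output feedback}, problem note, Purdue University, 2010.

\bibitem{EG} A. Eremenko and A. Gabrielov, \emph{Pole placement by static output feedback for generic linear systems}, SIAM J. Control Optim. \textbf{41} (2002), 303--312.

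\bibitem{34} \emph{Failure of static output feedback stabilization in dimension twelve with three inputs and four outputs}, arXiv:2612.25952, 2026.

\bibitem{Fer} Ferudun, \emph{Open sets of linear systems with $n=mp$ that are not stabilizable by static output feedback: new cases of a problem of Eremenko}, preprint, October 2026; cited as reported in \cite{34}.

\bibitem{Fr} S. Friedland, \emph{Inverse eigenvalue problems}, Linear Algebra Appl. \textbf{17} (1977), 15--51.

\bibitem{Gan} F. R. Gantmacher, \emph{The theory of matrices}, Vol. 2, Chelsea, 1959.

\bibitem{RSW} J. Rosenthal, J. M. Schumacher and J. C. Willems, \emph{Generic eigenvalue assignment by memoryless real output feedback}, Systems Control Lett. \textbf{26} (1995), 253--260.

\bibitem{RS} J. Rosenthal and F. Sottile, \emph{Some remarks on real and complex output feedback}, Systems Control Lett. \textbf{33} (1998), 73--80.

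\bibitem{Wang} X. Wang, \emph{Pole placement by static output feedback}, J. Math. Systems Estim. Control \textbf{2} (1992), 205--218.

\end{thebibliography}

\end{document}
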